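# A continuous time crystal near the Heisenberg limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous time crystal of $N$ atoms has a finite lifetime, because quantum noise makes the phase of its oscillation diffuse. For the usual limit cycles, this lifetime grows linearly with $N$. We construct a continuously pumped atom-cavity model in which it grows as $N^2/\ln N$, while the frequency and the healing rate of the cycle stay fixed. The Hamiltonian is time independent, the atoms enter through standard pump and dispersive couplings, and photon loss is the only dissipation. In the bad-cavity limit, we prove without a mean-field approximation that the oscillation starts by itself, acquires a uniformly random phase, and survives pump noise. A number-phase inequality limits the lifetime of such cycles to order $N^2$.

---

A continuous time crystal (CTC) is a many-body state that oscillates although its equations of motion do not depend on time [1]. Such states are excluded in equilibrium for short-range interactions [2], but they occur in driven open systems [3]. Kongkhambut *et al.* observed one as a limit cycle of a condensate in an optical cavity, with a lifetime of several milliseconds [4]. They identified it by two criteria: the phase of the oscillation is random between realizations, and the oscillation withstands temporal perturbations. The underlying bifurcation has since been analyzed [5], and much longer lifetimes have been reached in other media [6,7].

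Once technical losses are removed, quantum phase diffusion sets the lifetime $\tau$. Slowing down the dynamics increases $\tau$ trivially, so we compare it with the rate $\Gamma$ at which the cycle heals. For attracting limit cycles of collective spins, one finds $\Gamma\tau\propto N$ [8]. The phase precision of a boundary time crystal also grows roughly linearly [9], and coherent parametric driving reduces phase diffusion by a constant factor [10]. Dynamical symmetries can prevent dephasing altogether, but they leave the amplitude without a restoring force [11]. Rigorous mean-field limits for open Dicke models hold at fixed time and do not determine $\tau$ [12].

The closest earlier work concerns lasers. Wiseman showed that gain with uniform matrix elements along the excitation ladder adds no phase noise [13]. Baker *et al.* proved that an ideal laser storing $N$ excitations can emit at most of order $N^4$ photons per coherence time. They attained this Heisenberg limit with specially designed gain and loss operators [14]. Proposals to beat the standard $N^2$ scaling use superconducting circuits [14,15] or, in recent work by Somech and Wiseman, a superradiant laser with feedback-controlled collective pumping [16]. We take the idea of a uniform ladder from this literature.

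Here, we show that a passive chain of cavity modes turns the ladder of a collective spin into a uniform one and also supplies a restoring force. The result is a CTC with $\Gamma\tau\propto N^2/\ln N$ that meets both criteria of Ref. [4]. It needs no measurement, time-dependent control, or direct interaction between atoms. As in the experiment, the emitted intensity itself oscillates, so the motion cannot be removed by a rotating frame. Our results are analytical, and their proofs are given in the Supplemental Material.

The system consists of $N$ two-level atoms in the symmetric subspace, with collective spin $\mathbf S$, and $4n+1$ degenerate modes. A central mode $a$ has field decay rate $\kappa$. Two lossless arms $b_{\pm,1},\dots,b_{\pm,2n}$ are attached to it. With $\hbar=1$ and $b_{\pm,0}\equiv a$, the Hamiltonian is

$$
H=\omega S_z+\sum_{\sigma=\pm}\Big[g\,S_\sigma b^\dagger_{\sigma,2n}+\chi_\sigma\sum_{l=1}^{2n}(1+w_{\sigma l}Z_\sigma)\,b^\dagger_{\sigma,l}b_{\sigma,l-1}+\mathrm{h.c.}\Big].\tag{1}
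$$

Here $J=(N+1)/2$, $Z_\pm=(S_z\mp\tfrac12)/J$, and

$$
w_{\pm,1}=\mp\beta J,\qquad w_{\pm,l}=\cos\frac{\pi(l-1)}{2n}\quad(l\ge2),\tag{2}
$$

with $0<\beta J\le\tfrac12$. The terms with $g$ describe scattering of pump photons, and those with $Z_\sigma$ describe dispersive scattering between modes. They are multimode versions of the two couplings in the Dicke description of a transversely pumped condensate [17] and of Raman-driven atoms [18].

We take the bad-cavity limit $\kappa\to\infty$ at fixed $N$, $g^2/\kappa$ and $\chi_\pm/\kappa$. The ratio $\chi_-/\chi_+$ must avoid a finite set of values. The modes are then empty, so the atoms alone store the phase. They obey

$$
\dot\rho=-i\omega[S_z,\rho]+\frac{\Gamma}{\beta}\,\mathcal D[L]\rho,\qquad \Gamma=\frac{8\beta J^2g^2}{\kappa},\tag{3}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Let $\mu$ label the bond between the eigenstates $|\mu\pm\frac12\rangle$ of $S_z$. The jump operator is

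$$
L=\frac12\sum_\mu T\!\left(\frac\mu J\right)\Big[(1-\beta\mu)\,|\mu+\tfrac12\rangle\langle\mu-\tfrac12|+(1+\beta\mu)\,|\mu-\tfrac12\rangle\langle\mu+\tfrac12|\Big],\tag{4}
$$

with $T(z)=\tanh[n\,\mathrm{arcosh}(1/|z|)]$.

The mechanism can be read off from Eq. (4). For a bare collective spin, $T(z)=\sqrt{1-z^2}$. The emission rate then reveals the inversion, which dephases the conjugate azimuthal angle $\theta$. The chain compensates this dependence up to an error of at most $2z^{2n}$. The small imbalance $\beta$ between upward and downward jumps holds the spin near the equator.

We first identify the time-crystalline regime. Define

$$
M=\beta J^2,\qquad \eta=(C_1n/M)^n,\qquad \varepsilon=\sqrt\beta+\eta/\beta^2.
$$

Here and below, $c$, $C_0$ and $C_1$ are positive numerical constants, and we consider $\varepsilon\ll1$. Constants in $O(\cdot)$ depend at most on $\Gamma/\omega$ unless stated otherwise. Every initial state, including the one with all atoms in the lower level, satisfies

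$$
\langle e^{c\beta S_z^2}\rangle_t\le C_0\qquad\text{for all }t\ge t_*=8M/\Gamma.\tag{5}
$$

We call a state confined if this expectation value is $O(1)$. Confined states remain confined, and their inversion heals at the rate $\Gamma$:

$$
\frac{d}{dt}\langle S_z\rangle=-\Gamma\Big(1-\frac\beta2\Big)\langle S_z\rangle+O(\Gamma\eta/\beta).\tag{6}
$$

Their distribution of $\theta$ follows the classical Stratonovich equation

$$
d\theta=(\omega+\Gamma\sin\theta\cos\theta)\,dt+\sqrt{\beta\Gamma}\,\sin\theta\circ dB_t,\tag{7}
$$

where $B_t$ is a Wiener process. The error in total variation after a time $t$ is $O(\eta\Gamma t/\beta)$.

The drift in Eq. (7) has the Adler form [19]. For $\Gamma>2\omega$, it locks the phase in a static superradiant state. For $0<\Gamma<2\omega$, which we assume from now on, it produces a limit cycle with frequency

$$
\Omega=\sqrt{\omega^2-\Gamma^2/4}.
$$

Next, we establish the symmetry breaking and the lifetime. The time phase along the cycle is $\varphi(\theta)=\Omega\int_{\pi/4}^\theta d\theta'/(\omega+\Gamma\sin\theta'\cos\theta')$. For every confined initial state, every integer $k\neq0$, and all $t\ge0$,

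$$
\langle e^{ik\varphi}\rangle_t=e^{ik\Omega t-k^2t/\tau}\langle e^{ik\varphi}\rangle_0+O(k^2\varepsilon),\qquad
\tau=\frac{32\,\Omega^2}{8\omega^2+\Gamma^2}\,\frac1{\beta\Gamma}.\tag{8}
$$

A state of sharp phase, such as a coherent spin state on the equator, therefore keeps its phase for a time $\tau$. In every steady state, the time phase is uniformly distributed as $\varepsilon\to0$. The steady state nevertheless has long-range temporal order. Its photon correlation function is, uniformly in $t\ge0$,

$$
g^{(2)}(t)=1+\frac{(1-r^2)^2}{2}\sum_{k\ge1}r^{2k-2}\cos(2k\Omega t)\,e^{-4k^2t/\tau}+O(\varepsilon),\tag{9}
$$

where $r=\sqrt{(\omega-\Omega)/(\omega+\Omega)}$.

We now choose $n=\lceil5\ln N\rceil$ and $M=eC_1n$, and adjust $g$ to keep $\Gamma$ fixed. Then $\eta\le N^{-5}$ and $\varepsilon=O(\sqrt{\ln N}/N)$, so that

$$
\Gamma\tau=\Theta\!\left(\frac{N^2}{\ln N}\right),\qquad \Gamma t_*=O(\ln N).\tag{10}
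$$

This is our main result. A fixed number of modes already beats the linear law. For fixed $n\ge3$ and any exponent $1<\alpha<2n/(n+2)$, the choice $\beta=N^{-\alpha}$ gives $\varepsilon\to0$ and $\Gamma\tau=\Theta(N^\alpha)$. We have not optimized this range.

The mean photon flux is $\Gamma/2\beta$ to leading order. It grows superradiantly with $N$, while the single-atom rate is only $g^2/\kappa=\Gamma/8M$. In the regime of Eq. (10), the number of photons emitted per lifetime is of order $N^4/\ln^2N$. This is within logarithmic factors of the Heisenberg scaling of Ref. [14].

We turn to temporal perturbations. Let the pump strength and the level splitting fluctuate, so that $\Gamma(t)$ and $\omega(t)$ are arbitrary bounded, piecewise continuous functions with $\Gamma(t)\ge\Gamma_{\min}>0$. The fluctuations need not be weak. Equation (5) then holds with $t_*=8M/\Gamma_{\min}$. Equations (6) and (7) hold with the instantaneous parameters, and the error in Eq. (7) over one lifetime is $O(\varepsilon)$, with a constant that depends on the bound for $\Gamma(t)$. As long as $\omega(t)-\Gamma(t)/2$ stays above a positive constant, the phase keeps winding, and the emitted flux, which follows $\Gamma(t)\cos^2\theta$, keeps its full contrast. Such noise adds its own phase jitter through Eq. (7), but it does not melt the cycle.

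Finally, we bound the possible improvement. Consider a steady state of any time-independent master equation for $N$ two-level atoms, with or without further modes. Let $X$ be an order parameter with $\langle X^\dagger X\rangle=1$ whose autocorrelation has modulus at least $e^{-t/\tau}$. This holds for a Liouvillian eigenoperator with decay time $\tau$. Suppose that applying $X$ changes the mean inversion by $q\ne0$, and that half of this change has relaxed after a time $t_h$. If the standard deviation of $S_z$ is at most $\Delta$ at both times, then

$$
\tau\le2t_h\left(1+\frac{16\Delta^2}{q^2}\right).\tag{11}
$$

The phase factor $e^{i\theta}$ has $q=1$. For $q$ of order one and $t_h$ of order $1/\Gamma$, projection noise $\Delta^2\sim N$ allows only the familiar linear lifetime. Since $\Delta\le N/2$, no such cycle exceeds order $N^2$. A cycle that becomes sharp in the thermodynamic limit has $\Delta=o(N)$, and hence $\Gamma\tau=o(N^2)$. Our system has $\Delta^2=O(1/\beta)$ and $\Gamma\tau=\Theta(1/\beta)$, the largest order that Eq. (11) permits at this width.

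In conclusion, we have constructed an atom-cavity CTC with a nearly quadratic lifetime and proved its defining properties at the quantum level. The result concerns an ideal model. The bad-cavity limit is taken before $N\to\infty$, the arms are lossless, and the couplings in Eq. (2) are exactly calibrated. We do not expect Eq. (10) to survive calibration errors or single-atom decoherence of fixed strength. Nor do we address the atom loss and collisions that limit condensate experiments [4,22]. Determining the tolerances for a short chain and a moderate atom number is the next step towards an observation.

# Supplemental Material

## Atom-cavity model in the bad-cavity limit

The full master equation is $\dot\rho=\mathcal L\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho$. We derive Eq. (3) with the effective operators of Ref. [23] and bound the error. In this section only, constants may depend on $N$ and on all parameters held fixed as $\kappa\to\infty$.

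Let $V=g\sum_\sigma S_\sigma b^\dagger_{\sigma,2n}$, and let $H_0$ be the hopping part of $H$ minus $i\kappa a^\dagger a$. The operator $H_0$ conserves $S_z$ and the total photon number. No hopping amplitude vanishes, because $|Z_\sigma|\le1$ and $|w_{\sigma l}|<1$.

We first check that $H_0$ is invertible on states with one or two photons. A one-photon eigenvalue has negative imaginary part unless its eigenvector vanishes on the central mode. In that case, its restriction to each arm is either zero or an eigenvector of the isolated arm, and such an eigenvector has a nonzero first component. The equation at the central mode forces both restrictions to be nonzero, so the two arms share an eigenvalue.

An isolated arm has even length and nonzero hoppings. Its eigenvalues are therefore nonzero, and they are proportional to $\chi_\sigma$. Coincidences thus occur for only finitely many ratios $\chi_-/\chi_+$, which we exclude. Two-photon eigenvalues are sums of one-photon eigenvalues, so they also have negative imaginary parts.

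On the photon vacuum, define

$$
R_1=-H_0^{-1}V,\qquad R_2=-H_0^{-1}VR_1,\qquad R=1+R_1+R_2.
$$

Since $H_0\propto\kappa$ and $V\propto\kappa^{1/2}$, we have $R_1=O(\kappa^{-1/2})$ and $R_2=O(\kappa^{-1})$. By construction, $(H_0+V+V^\dagger)R=V^\dagger R_1+O(\kappa^{-1/2})$. For an atomic state $\rho$, it follows that

$$
\mathcal L(R\rho R^\dagger)=\big[-i(\omega S_z+V^\dagger R_1)\rho+\mathrm{h.c.}\big]+2\kappa\,(aR_1)\rho(aR_1)^\dagger+O(\kappa^{-1/2}).\tag{S1}
$$

To evaluate $R_1$, fix the value of $S_z$ after the photon has been created. The hopping matrix has a real zero mode $\psi$ supported on the even sites. With $\psi_0=1$, its amplitudes at the two ends are

$$
\psi_\sigma=(-1)^n\prod_{k=1}^n\frac{1+w_{\sigma,2k-1}Z_\sigma}{1+w_{\sigma,2k}Z_\sigma}.
$$

Consider $H_0x=-f$ with a source $f$ on the end sites. The equations on the odd sites give $x=x_0\psi$ on the even sites. Taking the scalar product with $\psi$ gives $x_0=-i\,\psi\cdot f/\kappa$. With $K=g\sum_\sigma\psi_\sigma S_\sigma$, we obtain

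$$
aR_1=-iK/\kappa,\qquad V^\dagger R_1=-iK^\dagger K/\kappa.
$$

The leading part of Eq. (S1) is thus $-i\omega[S_z,\rho]+(2/\kappa)\mathcal D[K]\rho$. In particular, there is no cavity-induced energy shift.

The numbers $w_{\sigma,2k}$ are the zeros of the Chebyshev polynomial of the first kind of degree $n$. The numbers $w_{\sigma,2k-1}$ with $k\ge2$ are the zeros of the one of the second kind of degree $n-1$. Both sets are symmetric about zero. Writing $|z|=1/\cosh\xi$, we therefore have

$$
\frac{\prod_{k=1}^{n-1}\big(1+z\cos\frac{\pi k}{n}\big)}{\prod_{k=1}^{n}\big(1+z\cos\frac{\pi(2k-1)}{2n}\big)}
=\cosh\xi\,\frac{\sinh n\xi/\sinh\xi}{\cosh n\xi}=\frac{T(z)}{\sqrt{1-z^2}}.\tag{S2}
$$

Across the bond $\mu$, the matrix element of $S_\pm$ is $\sqrt{J^2-\mu^2}$, and $Z_\pm=\mu/J$ after the jump. Hence $K=(-1)^n2gJL$, which gives Eqs. (3) and (4).

Let $\rho(t)$ solve Eq. (3). By Eq. (S1), the finite-rank operator $R\rho(t)R^\dagger$ solves the full master equation up to a defect $O(\kappa^{-1/2})$. The full evolution contracts the trace norm. For initially empty modes, the error is therefore $O(\kappa^{-1/2}(1+\Gamma t))$. The same argument applies when the jump term is multiplied by a piecewise constant phase. The joint statistics of photon counts in finite time intervals thus converge as well, and the limiting flux operator is $(\Gamma/\beta)L^\dagger L$.

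We will use three properties of $T=\tanh n\xi$. For $0<z<1$,

$$
T^2\ge1-z^2,\qquad 1-T\le2z^{2n},\qquad -\frac{dT^2}{dz}=\frac{2nT(1-T^2)}{z\tanh\xi}\ge2(1-T^2).\tag{S3}
$$

They follow from $\tanh n\xi\ge\tanh\xi=\sqrt{1-z^2}$ and $e^{-\xi}\le z$. We set $T(z)=0$ for $|z|\ge1$.

## Confinement of the inversion

Write $\ell_\pm(\mu)=\frac12T(\mu/J)(1\mp\beta\mu)$. For a vector with components $\phi_m$ in the $S_z$ basis, $(L\phi)_m=u_m+v_m$, where

$$
u_m=\ell_+(m-\tfrac12)\phi_{m-1},\qquad v_m=\ell_-(m+\tfrac12)\phi_{m+1}.
$$

Let $W$ be diagonal with entries $W_m$, and put $W''_m=W_{m+1}-2W_m+W_{m-1}$. Direct expansion gives

$$
\langle\phi|\mathcal D[L]^\dagger W|\phi\rangle=\sum_m\Big[(W_m-W_{m-1})|u_m|^2+(W_m-W_{m+1})|v_m|^2-W''_m\,\mathrm{Re}(\bar u_mv_m)\Big].\tag{S4}
$$

Take $W_m=e^{c\beta m^2}$ with $0<c\le1$, so that $W''_m\ge0$. The inequality $2|u_mv_m|\le|u_m|^2+|v_m|^2$ bounds $\mathcal D[L]^\dagger W$ from above by the diagonal operator with entries

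$$
G_m=\ell_+(m+\tfrac12)^2\big(W_{m+1}-W_m+\tfrac12W''_{m+1}\big)+\ell_-(m-\tfrac12)^2\big(W_{m-1}-W_m+\tfrac12W''_{m-1}\big).
$$

Since $G_{-m}=G_m$, it suffices to treat $m\ge0$. Set

$$
y=\beta m^2,\qquad p=T\big((m-\tfrac12)/J\big)^2,\qquad p'=T\big((m+\tfrac12)/J\big)^2\le p.
$$

Because $\beta m\le\frac12$, we have $W_{m+l}/W_m=1+2c\beta ml+O(\beta+c^2\beta y)$ for $|l|\le2$. For $m\ge\frac12$, we also have

$$
p'\big[1-\beta(m+\tfrac12)\big]^2-p\big[1+\beta(m-\tfrac12)\big]^2\le p'(1-\beta m)-p\le-\tfrac12(p-p')-p\beta m.
$$

Combining these estimates gives

$$
\frac{4G_m}{\beta W_m}\le-c\,m(p-p')-2cpy+Cp\,(1+c^2y),\tag{S5}
$$

with a numerical constant $C\ge1$ that does not depend on $c$. The bound also holds at $m=0$, where the term linear in $m$ is absent.

Fix $c=1/C$ and $y_0=2C^2$. For $y\ge y_0$, the right side of Eq. (S5) is at most $-c\,[m(p-p')+py/2]$. We claim that the bracket is at least $\frac12$. If $p\ge\frac12$, this follows from $y\ge2$. If $p<\frac12$, the first inequality in Eq. (S3) gives $m/J>1/\sqrt2$ and the third gives $p-p'\ge1/J$, which proves the claim.

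For $y<y_0$, we have $W_m=O(1)$ and $G_m\le O(\beta)$. Altogether, with a numerical constant $C'$,

$$
\frac{d}{dt}\langle W\rangle\le\Gamma\Big(C'-\frac c8\langle W\rangle\Big).\tag{S6}
$$

Initially $\langle W\rangle\le e^{cM}$, so Eq. (5) follows with $C_0=1+8C'/c$. Equation (S6) also shows that confinement persists and that every steady state is confined. An equatorial coherent state is confined as well, since its binomial distribution gives $\langle W\rangle\le(1-c\beta N/2)^{-1/2}\le\sqrt2$.

By Eq. (S3), on every bond within distance $\frac32$ of the level $m$, the defect $1-T$ is at most

$$
d_m=2\big[(|m|+\tfrac32)/J\big]^{2n}.
$$

We apply $x^{2n}\le(2n/e)^{2n}e^x$ with $x=\frac c2\beta(|m|+\frac32)^2$, for which $e^x=O(W_m)$. With $C_1=4/(ec)$, every confined state then satisfies

$$
\langle d^2\rangle=O(\eta^2),\qquad \langle S_z^2\rangle=O(1/\beta).\tag{S7}
$$

The constants do not depend on $n$.

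Finally, we insert $W_m=m$ in Eq. (S4). The cross term vanishes, so $\mathcal D[L]^\dagger S_z$ is diagonal, with entries

$$
\ell_+(m+\tfrac12)^2-\ell_-(m-\tfrac12)^2=-\beta(1-\beta/2)\,m+O(d_m).
$$

Together with Eq. (S7), this proves Eq. (6).

## Dynamics of the phase

We embed the spin ladder in an infinite ladder by identifying $|m\rangle$ with $e^{im\theta}/\sqrt{2\pi}$. For odd $N$, these functions are antiperiodic. Periodic functions $F(\theta)$ act by multiplication, and $\langle F\rangle=\mathrm{Tr}[\rho F]$ defines the canonical phase distribution.

Let $L_\infty$ be the operator (4) with $T=1$ on every bond of the infinite ladder. Substituting $S_z=-i\partial_\theta$ gives

$$
L_\infty=\cos\theta-\beta Q,\qquad Q=\sin\theta\,\partial_\theta+\tfrac12\cos\theta.\tag{S8}
$$

This has the form of a measurement of $\cos\theta$ combined with feedback [20], realized here by the passive chain. Since $Q^\dagger=-Q$ and $[Q,F]=\sin\theta\,F'$,

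$$
\mathcal D[L_\infty]^\dagger F=\tfrac12\big(L_\infty^\dagger[F,L_\infty]+[L_\infty^\dagger,F]L_\infty\big)=\beta\sin\theta\cos\theta\,F'+\tfrac{\beta^2}2(\sin\theta\,\partial_\theta)^2F.
$$

On the uniform ladder, the functions of $\theta$ thus form a closed commuting set, in the spirit of the quantum-mechanics-free subsystems of Ref. [21]. Their generator is that of Eq. (7),

$$
\mathcal A=\nu(\theta)\,\partial_\theta+\tfrac12\beta\Gamma(\sin\theta\,\partial_\theta)^2,\qquad \nu=\omega+\Gamma\sin\theta\cos\theta.
$$

To return to the finite ladder, put $\delta=L_\infty-L$. The operators $\delta$ and $\delta^\dagger L$ have at most three nonzero diagonals, and their entries in column $m$ are $O(d_m)$ for $|m|\le N/2$. For confined $\rho$, Eq. (S7) gives the Hilbert-Schmidt bounds

$$
\|\delta\rho^{1/2}\|_2+\|\delta^\dagger L\rho^{1/2}\|_2=O(\eta),\qquad \|(L-\cos\theta)\rho^{1/2}\|_2=O(\eta+\sqrt\beta).\tag{S9}
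$$

The operators $L$, $L_\infty$ and their adjoints are $O(1)$ on the levels $|m|\le N/2+1$. We now use

$$
L_\infty\rho L_\infty^\dagger-L\rho L^\dagger=\delta\rho L_\infty^\dagger+L\rho\delta^\dagger,\qquad L_\infty^\dagger L_\infty-L^\dagger L=L_\infty^\dagger\delta+\delta^\dagger L.
$$

The Cauchy-Schwarz inequality yields $\|\mathcal D[L_\infty]\rho-\mathcal D[L]\rho\|_1=O(\eta)$. Hence, for every smooth $F$,

$$
\frac{d}{dt}\langle F\rangle=\langle\mathcal AF\rangle+O\big(\Gamma\eta\,\|F\|_\infty/\beta\big).\tag{S10}
$$

## Symmetry breaking and lifetime

The identity $\frac1{2\pi}\int_0^{2\pi}d\theta/\nu=1/\Omega$ shows that $\varphi$ is a smooth angle variable. In terms of it,

$$
\mathcal A=\Omega\,\partial_\varphi+\beta\mathcal B,\qquad \mathcal B=\tfrac\Gamma2(s\,\partial_\varphi)^2,\qquad s=\frac{\Omega\sin\theta}{\nu}.
$$

We have $\mathcal Be^{ik\varphi}=\gamma_ke^{ik\varphi}$ with $\gamma_k=\frac\Gamma2(ik\,s\,\partial_\varphi s-k^2s^2)$. The average of $\gamma_k$ over $\varphi$ is $\bar\gamma_k=-\frac\Gamma2k^2\,\overline{s^2}$, where

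$$
\overline{s^2}=\frac{\Omega^3}{2\pi}\int_0^{2\pi}\frac{\sin^2\theta}{\nu^3}\,d\theta=\frac{\Omega^3}{4}\,\partial_\omega^2\frac1\Omega=\frac{8\omega^2+\Gamma^2}{16\,\Omega^2}.
$$

In the second step, we used that $\cos2\theta/\nu^3$ is a total derivative. Thus $\beta\bar\gamma_k=-k^2/\tau$, with $\tau$ as in Eq. (8).

Let $h_k$ be the periodic solution with zero mean of $\Omega\,\partial_\varphi h_k=\bar\gamma_k-\gamma_k$. This function and its first two derivatives are $O(k^2)$. Set $f_k=e^{ik\varphi}(1+\beta h_k)$ and $\lambda_k=ik\Omega-k^2/\tau$. The terms of first order in $\beta$ cancel, leaving

$$
(\mathcal A-\lambda_k)f_k=\beta^2(\mathcal B-\bar\gamma_k)(e^{ik\varphi}h_k)=O(\Gamma\beta^2k^4).
$$

Equation (S10) now gives

$$
\frac d{dt}\langle f_k\rangle=\lambda_k\langle f_k\rangle+O\big(\Gamma\beta^2k^4+\Gamma k^2\eta/\beta\big).
$$

Integration multiplies the error by at most $\tau/k^2$, however large $t$ is. Replacing $f_k$ by $e^{ik\varphi}$ costs another $O(\beta k^2)$. The total error is $O(\beta k^2+\eta/\beta^2)$, which proves Eq. (8). In a steady state, the limit $t\to\infty$ gives

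$$
\langle e^{ik\varphi}\rangle=O(k^2\varepsilon)\qquad(k\neq0).\tag{S11}
$$

## Photon correlations

The relation between the two angles is

$$
e^{2i\theta}=i\,\frac{e^{2i\varphi}-r}{1-re^{2i\varphi}}.
$$

Indeed, this expression gives $\theta=\pi/4$ at $\varphi=0$, and differentiation yields $d\theta/d\varphi=(1+r^2+2r\sin2\theta)/(1-r^2)=\nu/\Omega$. Expanding the geometric series, we find

$$
\cos^2\theta=\frac12-\frac{1-r^2}{2}\sum_{k\ge1}r^{k-1}\sin2k\varphi\equiv\sum_{l\in\mathbb Z}I_le^{il\varphi}.\tag{S12}
$$

Let $\rho$ be a steady state, and let $\varrho(t)$ evolve under Eq. (3) from $\varrho(0)=L\rho L^\dagger$. Then

$$
g^{(2)}(t)=\frac{\mathrm{Tr}[L^\dagger L\,\varrho(t)]}{\langle L^\dagger L\rangle^2}.
$$

The positive operator $\varrho(0)$ is confined, because $W_{m\pm1}=O(W_m)$. All the estimates above therefore apply to $\varrho(t)$. Using Eqs. (S9) and (8), and then Eqs. (S9) and (S11), we obtain

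$$
\mathrm{Tr}[L^\dagger L\,\varrho(t)]=\sum_lI_le^{\lambda_lt}\,\mathrm{Tr}[e^{il\varphi}\varrho(0)]+O(\varepsilon)=\sum_l|I_l|^2e^{\lambda_lt}+O(\varepsilon).
$$

The errors are summable because $I_l$ decays geometrically. In the same way, $\langle L^\dagger L\rangle=\frac12+O(\varepsilon)$. Inserting $I_0=\frac12$ and $|I_{\pm2k}|=\frac14(1-r^2)r^{k-1}$ proves Eq. (9).

## Stability against pump noise

Consider Eq. (3) with time-dependent $\omega$ and $\Gamma$. The operator $L$ depends on neither, and $\omega S_z$ commutes with $W$. Equations (S6), (6) and (S10) therefore hold at each instant. In particular, Eq. (5) holds with $\Gamma_{\min}$ in place of $\Gamma$.

For a smooth function $F$ and a final time $t$, let $F_u(\theta)$ be the mean of $F(\theta_t)$ for the diffusion (7), started from $\theta$ at time $u$. This function is smooth in $\theta$, satisfies $\partial_uF_u=-\mathcal A(u)F_u$, and obeys $\|F_u\|_\infty\le\|F\|_\infty$. Integrating Eq. (S10) along $F_u$ gives

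$$
\big|\langle F\rangle_t-\langle F_0\rangle_0\big|=O\Big(\frac{\eta}{\beta}\,\|F\|_\infty\int_0^t\Gamma(u)\,du\Big).
$$

No derivative of $F$ appears, so this bounds the total variation distance between the quantum and classical phase distributions. It proves the error bound stated for Eq. (7), for both constant and fluctuating parameters. For $t\le\tau$, the error is $O(\eta/\beta^2)$.

## Upper limit on the lifetime

Let $U$ be an isometry from the system into the system and its environment that implements the evolution over the time $t_h$. Consider the Hilbert-Schmidt vectors

$$
\Psi_1=(X\otimes1)\,U\rho^{1/2},\qquad \Psi_2=UX\rho^{1/2}.
$$

Since $\rho$ is stationary, both are normalized. The reduced state of $\Psi_1$ is $X\rho X^\dagger$, and that of $\Psi_2$ is the same state evolved for the time $t_h$. Their mean inversions therefore satisfy $|z_1-z_2|\ge|q|/2$. Their overlap is the autocorrelation of $X$, so $\mathcal F\equiv|\langle\Psi_2|\Psi_1\rangle|\ge e^{-t_h/\tau}$.

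We now use an overlap inequality discussed by Fleming [24], whose proof is short. We have

$$
(z_1-z_2)\langle\Psi_2|\Psi_1\rangle=\langle(S_z-z_2)\Psi_2|\Psi_1\rangle-\langle\Psi_2|(S_z-z_1)\Psi_1\rangle.
$$

The vector $(S_z-z_i)\Psi_i$ is orthogonal to $\Psi_i$ and has norm at most $\Delta$. Each term on the right thus has modulus at most $\Delta\sqrt{1-\mathcal F^2}$. It follows that $|q|\mathcal F\le4\Delta\sqrt{1-\mathcal F^2}$, and hence

$$
e^{2t_h/\tau}\ge\mathcal F^{-2}\ge1+\frac{q^2}{16\Delta^2}.
$$

Equation (11) follows from $\ln(1+x)\ge x/(1+x)$.
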